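\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cB}{\overline{\mathbb B}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\bn}{\overline\nabla}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Free boundary flows by the $\sigma_k$-curvature in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider strictly convex hypersurfaces of the unit ball in $\mathbb R^{n+1}$ which are perpendicular to its boundary and move with speed $\sigma_k^\alpha$. For all $1\le k\le n$ and $\alpha>0$ they shrink to a boundary point in finite time. For $\alpha=1$ and $2\le k\le n-1$, the rescaled hypersurfaces converge smoothly to a hemisphere, at a rate given by a power of the remaining time. No pinching or symmetry is assumed. This settles all the cases between Stahl's theorem for the mean curvature and the theorem of Luo, Wei and Zhou for the Gauss curvature. The proof rests on an almost-monotone entropy. Its error term is controlled by a Tso estimate whose inner barrier is a time average of the future of the solution.
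\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E_k=\binom nk^{-1}\sigma_k$ be the $k$th normalized elementary symmetric function of the principal curvatures of a hypersurface in $\mathbb R^{n+1}$. The flows
\begin{equation}\label{closed}
 \partial_tX=-E_k^\alpha\,\nu,\qquad 1\le k\le n,\quad \alpha>0,
\end{equation}include the mean curvature flow, the scalar curvature flow and the Gauss curvature flow. Huisken \cite{Hu} showed that the first of these shrinks closed strictly convex hypersurfaces to round points. For $k=n$, contraction to a point goes back to Tso \cite{Tso}. Roundness for $\alpha>\frac1{n+2}$ follows from the work of Andrews \cite{A99}, Guan--Ni \cite{GN}, Andrews--Guan--Ni \cite{AGN} and Brendle--Choi--Daskalopoulos \cite{BCD}. Chen--Huang \cite{CH} carried this over to space forms by means of an almost-monotone entropy.

The intermediate values of $k$ resisted much longer. Andrews \cite{A07} treated $\alpha=1/k$, and Guan--Huang--Liu \cite{GHL} proved contraction to a point for all $\alpha$. In higher homogeneity, roundness was obtained under pinching conditions \cite{AS,AM}. Very recently Luo, Wei, Zhang and Zhou \cite{LWZZ} removed the pinching condition for $\alpha=1$ by finding a new monotone entropy.

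For hypersurfaces with free boundary, the model result is Stahl's theorem \cite{St2}: under mean curvature flow, a strictly convex hypersurface perpendicular to the unit sphere shrinks to a round half-point. Edelen \cite{Ed} and Hirsch--Li \cite{HL} studied that flow for other barriers, and Mei--Wang--Weng \cite{MWW} studied a capillary Gauss curvature flow in the half-space. Luo, Wei and Zhou \cite{LWZ} extended Stahl's theorem to $k=n$ and $\alpha>\frac1{n+2}$. For $2\le k\le n-1$ we know of no earlier result in the ball, even on contraction to a point.

The closed theorem of \cite{LWZZ} does not transfer to the ball. Reflection in the sphere changes the speed. The entropy is no longer monotone: for a spherical cap it equals the area of the Gauss image, and it must later rise to the area of a hemisphere. Moreover, the proof in \cite{LWZZ} uses the differential Harnack inequality of \cite{A94}, for which we know no free boundary version. In this paper we overcome these obstacles and prove Stahl's theorem for every $\sigma_k$.

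\subsection{Main result}

Let $\cB$ be the closed unit ball of $\mathbb R^{n+1}$, $n\ge2$, and let $M$ be a compact connected $n$-manifold with boundary. Suppose that $M_0=X_0(M)\subset\cB$ is smooth, properly embedded and strictly convex, and meets $\Sph^n=\partial\cB$ orthogonally. Such a hypersurface is a convex disc \cite{GX}. Together with a region of $\Sph^n$ it bounds a convex body $\Omega_0$, and $\nu$ is the outer normal of this body. We study
\begin{equation}\label{flow}
\begin{cases}
 \partial_tX=-E_k^\alpha\,\nu &\text{in }M\times[0,T),\\
 |X|=1,\quad \ip X\nu=0&\text{on }\partial M\times[0,T),\\
 X(\cdot,0)=X_0,
\end{cases}
\end{equation}
and write $M_t=X(M,t)$ and $\Omega_t$ for the evolving hypersurfaces and bodies. In the coordinates of \cite[Section 2]{St1}, this is a scalar Neumann problem, which is parabolic at strictly convex data. As in \cite[Section 1.1]{LWZ}, it therefore has a unique strictly convex solution on a maximal interval $[0,T)$, smooth for $t>0$.

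\begin{theorem}\label{main}
Let $n\ge2$, $1\le k\le n$ and $\alpha>0$. Then $T<\infty$, the principal curvatures of $M_t$ have a uniform positive lower bound, and $M_t$ contracts to a point $p\in\Sph^n$ as $t\to T$.

Assume further that $\alpha=1$ and $2\le k\le n-1$, and put $\ell(t)=((k+1)(T-t))^{1/(k+1)}$. Then $(M_t-p)/\ell(t)$ converges smoothly to the unit hemisphere
\[
 \Sph^n_+=\{\xi\in\Sph^n:\ip\xi p\le0\}.
\]
More precisely, the Gauss image $U_t$ of $M_t$ converges smoothly to $\Sph^n_+$, and there is $\gamma>0$ such that the support function $u$ of $\Omega_t-p$ satisfies
\begin{equation}\label{rate}
 \big\|u(\cdot,t)/\ell(t)-1\big\|_{C^j(U_t)}\le C_j(T-t)^\gamma
\end{equation}
for every $j\ge0$ and all $t\in[T/2,T)$.
\end{theorem}

Together with \cite{St2} and \cite{LWZ}, the theorem shows that the free boundary $\sigma_k$-flow in the ball ends in a round half-point for every $1\le k\le n$. We do not determine the limiting shape when $\alpha\ne1$.

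\subsection{Discussion of the proof}

We follow the strategy of \cite{LWZ}. The curved barrier produces a curvature-dependent error in an entropy formula. One integrates this error by parts and bounds the result through the decay of the diameter, before any sharp curvature estimate is available. Two further devices come from that paper: the boundary sign of the sum $\Phi$ of the principal radii, and the weight $\exp(1-|X|^2)$ in Tso's quotient.

Write $F$ for the speed. The entropy
\[
 \cE=\int_{M_t}F\,(F\Phi/n)^q\,d\mu,\qquad q=\frac{n-k}{k-1},
\]
and the Codazzi inequality behind its interior evolution are due to \cite{LWZZ}. In the ball, $\cE'$ contains a boundary integral which can be positive. We convert it to an interior integral and absorb the gradient terms into the dissipation. This leaves an error $C\cE\max F$, so we must show that $\max F$ is integrable in time.

Tso's estimate with an inscribed ball is too weak for this, because $\Omega_t$ might be very eccentric. Our main new step is to replace the ball by a Minkowski average of the later bodies $\Omega_s$, $s>t$. Since $F$ is convex in the radii of curvature, the speed of this average is at most the average speed, which is a displacement divided by a time. This gives
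\[
 F\le C\,\frac{u}{T-t}.
\]
For closed hypersurfaces such a bound follows from the Harnack inequality. Here it is obtained without one. The diameter decays like a power of $T-t$, so $\max F$ is integrable and the total dissipation is finite.

As in \cite{LWZZ}, we then integrate the equation for $u$ towards the future. An energy identity lets us do this with no prior bound on the eccentricity, and it yields Hausdorff convergence to a half-ball. Sharp curvature bounds follow by the maximum principle, and a second use of the dissipation gives the rate.

\subsection{Organization of the paper}

Section \ref{s2} collects boundary identities and evolution equations. Section \ref{s3} proves contraction to a point and the integrability of the speed. Section \ref{s4} contains the almost-monotonicity formula and the Hausdorff convergence. Section \ref{s5} gives curvature estimates at the extinction scale, and Section \ref{s6} finishes the proof of Theorem \ref{main}.

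\section{Boundary geometry and evolution equations}\label{s2}

After a small time shift we may assume that the solution is smooth up to $t=0$. Constants $c,C>0$ depend only on $n,k,\alpha$ and $M_0$ unless stated otherwise.

Let $W$ be the Weingarten map, with eigenvalues $\kappa_i>0$, trace $H$ and determinant $K$. Let $B=W^{-1}$ have eigenvalues $r_i$. Set
\[
 F=E_k(\kappa)^\alpha,\qquad m=k\alpha,\qquad \Phi=\tr B,\qquad \rho=\tfrac12(1-|X|^2),
\]
and
\[
 \dot F^{ij}=\frac{\partial F}{\partial W_{ij}},\qquad
 a^{ij}=-\frac{\partial F}{\partial B_{ij}},\qquad N=\tr a .
\]
The eigenvalues of these two tensors are $\dot F^i=\partial F/\partial\kappa_i$ and $a_i=\dot F^i\kappa_i^2$. We write $a(V)=a^{ij}V_{ij}$ and $\ip YZ_F=\dot F^{ij}Y_iZ_j$, and $F(B')$ for the speed of a hypersurface with radius tensor $B'$.

The function $B\mapsto F(B)$ is convex, because $F^{-1/m}=(E_n/E_{n-k})^{1/k}(B)$ is concave on positive definite matrices. Also
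\begin{equation}\label{alg}
 \sum_i\dot F^i\kappa_i=mF,\qquad 0<\dot F^i\kappa_i\le\alpha F,\qquad \tr\dot F\le\alpha F\Phi .
\end{equation}
The identity
\[
 \kappa_i\sigma_{k-1}(\kappa|i)-\kappa_l\sigma_{k-1}(\kappa|l)=(\kappa_i-\kappa_l)\sigma_{k-1}(\kappa|il)
\]
shows that the numbers $\dot F^i\kappa_i$, and hence the $a_i$, are ordered like the $\kappa_i$. Chebyshev's sum inequality and $H\Phi\ge n^2$ then give
\begin{equation}\label{NPhi}
 N\Phi\ge \frac{mFH}{n}\,\Phi\ge nmF .
\end{equation}

\subsection{Boundary identities}

Along $\partial M_t$ the outer conormal is $\mu=X$, and it is a principal direction. We use a principal frame with $e_1=\mu$, and let $\beta$ run from $2$ to $n$.

\begin{lemma}\label{bdry}
On $\partial M_t$ we have $\nabla_\mu\rho=-1$, $\nabla_\mu F=F$ and $\nabla_\mu\Phi<0$.
\end{lemma}

\begin{proof}
The first identity is clear. The second follows from $0=\partial_t\ip X\nu=-F+\ip X{\nabla F}$.

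Differentiating $W(\mu,e_\beta)=0$ along $\partial M_t$ and using the Codazzi equation gives Stahl's identity $\nabla_\mu W_{\beta\beta}=\kappa_1-\kappa_\beta$ \cite{St2}. Hence
\[
 \dot F^1\nabla_\mu W_{11}=F-\sum_\beta\dot F^\beta(\kappa_1-\kappa_\beta).
\]
Since $\nabla_\mu\Phi=-\sum_ir_i^2\nabla_\mu W_{ii}$, we obtain
\[
 a_1\nabla_\mu\Phi=-F-\sum_\beta r_\beta^2(a_1-a_\beta)(\kappa_1-\kappa_\beta)\le-F. \qedhere
\]
\end{proof}

Let $h(\cdot,t)$ be the support function of $\Omega_t$, defined on all of $\Sph^n$. The bodies $\Omega_t$ are nested, so $h$ is nonincreasing in $t$.

\begin{lemma}\label{gauss}
The Gauss map is a diffeomorphism from $M_t$ onto $U_t=\{\xi\in\Sph^n:h(\xi,t)\le0\}$. The sets $U_t$ are convex and increase with $t$, and $|\partial U_t|\le|\Sph^{n-1}|$. The outer conormal of $U_t$ is $\mu$, and the principal curvatures of $\partial U_t$ in $\Sph^n$ are the $r_\beta$.
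\end{lemma}

\begin{proof}
Both faces of $\partial\Omega_t$ are positively curved, so $\partial\Omega_t$ contains no segment. Thus the Gauss map of $M_t$ is injective, and it is a diffeomorphism onto its image $U$.

The tangent plane at a point of $\partial M_t$ passes through the origin and meets $\Omega_t$ only at that point. Hence $0\notin\Omega_t$. It follows that $\{h\le0\}$ is a convex set with nonempty interior $\{h<0\}$, whose boundary is the topological sphere $\{h=0\}$. This sphere contains the closed $(n-1)$-manifold $\partial U$, so it equals $\partial U$.

At a point $x\in\Omega_t\cap\Sph^n$, every outer normal $\xi$ is a nonnegative combination of $x$ and, if $x\in\partial M_t$, of $\nu(x)$. So $h(\xi)\ge0$ for these normals, and $\{h<0\}\subset U$. Therefore $U=\{h\le0\}$.

Monotonicity of $U_t$ follows from that of $h$, and the perimeter bound from Crofton's formula. The last assertions follow from $d\nu(\mu)=\kappa_1\mu$ and $dX=B\,d\nu$.
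\end{proof}

\subsection{Interior evolution equations}

We regard functions on $M_t$ also as functions on $U_t$. Let $\sigma$, $\bn$ and $d\sigma=K\,d\mu$ be the round metric, connection and measure. In a principal frame $\nabla_i=\kappa_i\bn_i$ on functions, and
\[
 X=\bn h+h\xi,\qquad B=\bn^2h+h\sigma,\qquad \partial_th=-F\quad\text{at fixed }\xi .
\]
The linearized operator has two equivalent forms,
\[
 \cL=\partial_t-\dot F^{ij}\nabla_i\nabla_j=\partial_t|_\xi-a^{ij}\bn_i\bn_j .
\]
Indeed, passing from the first form to the second subtracts $B(\nabla F,\nabla\,\cdot\,)$ from both the time derivative and the second-order term.

For a time-independent function $\chi$ on a region of $\Sph^n$, put $Y_\chi=\bn\chi+\chi\xi$ and $B_\chi=\bn^2\chi+\chi\sigma$. The difference $v=h-\chi$ satisfies
\begin{equation}\label{dv}
 v=\ip{X-Y_\chi}\nu,\qquad \nabla_iv=\kappa_i\ip{X-Y_\chi}{e_i}.
\end{equation}
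In particular $\nabla_\mu v\ge0$ on $\partial M_t$ whenever $|Y_\chi|\le1$.

\begin{lemma}\label{evol}
Let $\cG=\sum_lD_B^2F(\bn_lB,\bn_lB)\ge0$. Along \eqref{flow} we have $\partial_td\mu=-HF\,d\mu$ and
\begin{align}
 \cL F&=NF,\label{LF}\\
 \cL v&=Nv-(m+1)F+a(B_\chi),\label{Lv}\\
 \cL\Phi&=-N\Phi+n(m-1)F-\cG,\label{LPhi}\\
 \cL\rho&=\tr\dot F+(1-m)F\ip X\nu.\label{Lrho}
\end{align}
\end{lemma}

\begin{proof}
The formula for $d\mu$ is standard. At fixed $\xi$ we have $\partial_tB=-\bn^2F-F\sigma$, which gives \eqref{LF}. Equation \eqref{Lv} follows from $\bn^2v=B-B_\chi-v\sigma$ and $a(B)=mF$.

For \eqref{LPhi}, combine $\partial_t\Phi=-\overline\Delta F-nF$ with
\[
 \overline\Delta F=-a(\overline\Delta B)+\cG,\qquad
 \overline\Delta B=\bn^2\Phi+nB-\Phi\sigma .
\]
Finally, $\partial_t\rho=F\ip X\nu$ and $\nabla^2\rho=-g+\ip X\nu W$, where $g$ is the induced metric. This gives \eqref{Lrho}.
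\end{proof}

\section{Contraction to a point of the support sphere}\label{s3}

Throughout this section $1\le k\le n$ and $\alpha>0$ are arbitrary.

\subsection{A lower bound for the principal curvatures}

\begin{lemma}\label{convex}
We have $T<\infty$ and $\Phi\le\max_{M_0}\Phi$. Consequently $\kappa_i\ge c_1>0$, and
\begin{equation}\label{rhoest}
 \tr\dot F+|\cL\rho|+|\nabla\rho|_F^2\le CF .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{bdry}, a spatial maximum of $\Phi$ is interior. By \eqref{LPhi} and \eqref{NPhi}, $\cL\Phi\le-nF$. Hence $\max\Phi$ decreases, which gives $\kappa_i\ge c_1$ and $F\ge c_1^m$. So $\max\Phi$ decreases at a definite rate, and $T<\infty$. Estimate \eqref{rhoest} follows from \eqref{alg}, \eqref{Lrho} and $|X|\le1$.
\end{proof}

\subsection{A Tso estimate with a general inner barrier}

When $\chi$ is the support function of a ball and $k=n$, the quotient used below is the one in \cite[Section 3.3]{LWZ}.

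\begin{lemma}\label{tso}
Let $t_1<T$, let $\chi$ be smooth on $U_{t_1}$, and put $v=h-\chi$. Suppose that, on $U_{t_1}$,
\[
 |Y_\chi|\le1,\qquad B_\chi>0,\qquad v(\cdot,t_1)>0,\qquad F(B_\chi)\le\Lambda\,v(\cdot,t_1).
\]
Then on $M\times[0,t_1]$,
\[
 F\le C\max\Big\{\Lambda,\ \max_{M_0}\frac Fv\Big\}\,v,
\]
where $C$ does not depend on $\chi$, $\Lambda$ or $t_1$.
\end{lemma}

\begin{proof}
For $t\le t_1$ we have $U_t\subset U_{t_1}$ and $0<v(\xi,t_1)\le v(\xi,t)\le2$. Consider $f=e^{2\rho}F/v$. Lemma \ref{bdry} and \eqref{dv} give $\nabla_\mu\log f\le-1$. So the maximum of $f$ is attained at $t=0$ or at an interior point.

At an interior maximum with $t>0$ we have $\nabla\log F=\nabla\log v-2\nabla\rho$. Equations \eqref{LF} and \eqref{Lv} then give
\[
 0\le\cL\log f=\frac{(m+1)F-a(B_\chi)}v+2\cL\rho+4|\nabla\rho|_F^2-\frac4v\ip{\nabla\rho}{\nabla v}_F .
\]
By \eqref{dv} and \eqref{alg}, $|\ip{\nabla\rho}{\nabla v}_F|\le2mF$. Using \eqref{rhoest} and $v\le2$, we find $a(B_\chi)\le C_1F$.

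The convex function $F$ lies above its tangent plane at $B$. Therefore
\[
 C_1^mF(B_\chi)=F(B_\chi/C_1)\ge F-a(B_\chi/C_1-B)\ge mF .
\]
Thus $F\le C\Lambda v$ at the maximum point. Since $1\le e^{2\rho}\le e$, the lemma follows.
\end{proof}

\subsection{Contraction to one point}

We first record the regularity statement that we need, in a form suitable for rescaling.

\begin{lemma}\label{reg}
Let $M_t$, $t\in[t_0-\theta,t_0]$, solve the free boundary flow in a ball of radius at least $1$, with $\Lambda^{-1}\le\kappa_i\le\Lambda$. Then $|\nabla^jW|\le C(n,k,\alpha,\Lambda,\theta,j)$ on $M_{t_0}$ for all $j$.
\end{lemma}

\begin{proof}
Near a boundary point, flatten the sphere by a conformal map. Its derivatives are bounded uniformly in the radius. On a parabolic cylinder of definite size, the image of $M_t$ is the graph of a function $\varphi$ over a half-ball in $\{x_1\ge0\}$. Its first and second derivatives are bounded, and
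\[
 \varphi_t=\lambda\,E_k\big(A[\varphi]+\omega\,\mathrm{Id}\big)^\alpha,\qquad
 \partial_1\varphi=0\ \text{ on }\{x_1=0\}.
\]
Here $A[\varphi]$ is the Euclidean Weingarten map of the graph, and $\lambda>0$ and $\omega$ are smooth functions of $(x,\varphi,D\varphi)$. The eigenvalues of $A[\varphi]+\omega\,\mathrm{Id}$ stay in a compact subset of the positive cone.

The bounded function $\varphi_t$ solves a linear uniformly parabolic equation with bounded coefficients and zero Neumann data. After even reflection, the Krylov--Safonov estimate \cite[Chapter VII]{Li} bounds its H\"older norm.

At a fixed time, the even extension of $\varphi$ is $C^2$ and solves
\[
 E_k\big(A[\varphi]+\omega^*(x)\,\mathrm{Id}\big)^{1/k}=f^*(x).
\]
Here $\omega^*$ and $f^*$ are the even extensions of $\omega$ and $(\varphi_t/\lambda)^{1/m}$, viewed as functions of $x$. They are H\"older continuous. The operator is concave and uniformly elliptic on the relevant compact set of Hessians, and we extend it outside this set as an infimum of tangent planes. The interior estimate \cite[Theorem 8.1]{CC} gives a spatial $C^{2,\delta}$ bound for some $\delta>0$.

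Interpolating this bound with the bound on $\varphi_t$ shows that $D^2\varphi$ is also H\"older continuous in time. Schauder theory for the Neumann problem \cite[Chapter IV]{Li} now bounds all derivatives. Interior points are treated in the same way, without reflection.
\end{proof}

Let $r_-(t)$ be the inradius of $\Omega_t$. The next inequality is of the type proved by Chou--Wang \cite[Lemma 2.2]{CW}. We give a proof that allows for the edge.

\begin{lemma}\label{radii}
We have $(\diam\Omega_t)^2\le Cr_-(t)$.
\end{lemma}

\begin{proof}
Let $L=2\max\{1,1/c_1\}$, and let $d(z)$ be the distance from $z\in\Omega_t$ to $\partial\Omega_t$. If $z$ is interior, a nearest boundary point $y$ does not lie on the edge. Near $y$, the body lies in the tangent ball of radius $L$, whose centre we call $o$. Hence $L-d(z')\ge|z'-o|$ for $z'$ near $z$, with equality at $z$.

Thus $(L-d)^2-|z|^2$ has a local affine support function at every interior point, and so it is convex. Apply this to the endpoints and the midpoint $z$ of a diameter. We get $(L-d(z))^2\le L^2-\frac14(\diam\Omega_t)^2$, and hence $8Lr_-\ge(\diam\Omega_t)^2$.
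\end{proof}

Put $\ell(t)=((m+1)(T-t))^{1/(m+1)}$.

\begin{proposition}\label{point}
The bodies $\Omega_t$ shrink to a point $p\in\Sph^n$. Moreover, $r_-(t)\le\ell(t)$ and $\diam\Omega_t\le C\ell(t)^{1/2}$.
\end{proposition}

\begin{proof}
Suppose that $r_-$ does not tend to zero. Then all the $\Omega_t$ contain a fixed ball with centre $y$ and radius $2s$. Lemma \ref{tso} with $\chi=\ip y\xi+s$ and $\Lambda=s^{-m-1}$ bounds $F$ on $[0,T)$. Since $E_k\ge c\,\kappa_{\max}\kappa_{\min}^{k-1}$, Lemma \ref{convex} gives two-sided curvature bounds. By Lemma \ref{reg}, $M_t$ converges smoothly to a strictly convex free boundary hypersurface. The flow then continues past $T$, which is a contradiction.

So $r_-\to0$, and by Lemma \ref{radii} the bodies shrink to a point $p$. Each of them meets $\Sph^n$, so $p\in\Sph^n$.

A sphere in the interior of $\Omega_t$ that evolves by \eqref{closed} stays away from $\Sph^n$. By the comparison principle it stays inside the evolving bodies, so it vanishes no later than $T$. This gives $r_-\le\ell$, and Lemma \ref{radii} gives the diameter bound.
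\end{proof}

\subsection{Integrability of the speed}

From now on let
\[
 u=h-\ip p\xi,\qquad R(t)=\max_{x\in\Omega_t}|x-p|,\qquad \xi_0=-p .
\]
Since $p\in\Omega_t$, we have $0\le u\le R$ and $|\bn u|\le R$. Lemma \ref{gauss} gives
\begin{equation}\label{Ut}
 \{\xi:\ip\xi{\xi_0}\ge R(t)\}\subset U_t\subset\Sph^n_+ .
\end{equation}
A direction in $U_t$ stays in the Gauss image at all later times. Therefore
\begin{equation}\label{future}
 u(\xi,t)=\int_t^TF(\xi,s)\,ds,\qquad
 \bn u(\xi,t)=\int_t^T\bn F(\xi,s)\,ds\qquad(\xi\in U_t).
\end{equation}

\begin{proposition}\label{speed}
On $M\times[0,T)$ we have
\begin{equation}\label{Fu}
 F\le C\,\frac u{T-t}.
\end{equation}
In particular, $\delta(t)=\max_{M_t}F$ satisfies $\int_t^T\delta(s)\,ds\le C\ell(t)^{1/2}$.
\end{proposition}

\begin{proof}
Fix $t_1<T$ and let $t_2=(t_1+T)/2$. On $U_{t_1}$ define
\[
 \chi(\xi)=\frac12\ip p\xi+\frac1{2(t_2-t_1)}\int_{t_1}^{t_2}h(\xi,s)\,ds .
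\]
Then $Y_\chi$ is an average of points of $\cB$, and $B_\chi$ is half the time average of $B$. Since $u$ is nonincreasing in time, $u/2\le v\le u$ for $t\le t_1$. Also $u>0$ on $U_{t_1}$ by \eqref{future}. Jensen's inequality and \eqref{future} give
\[
 F(B_\chi)\le\frac{2^m}{t_2-t_1}\int_{t_1}^{t_2}F(\xi,s)\,ds
 \le\frac{2^m u(\xi,t_1)}{t_2-t_1}\le\frac{2^{m+2}}{T-t_1}\,v(\xi,t_1).
\]
At $t=0$ we have $F/v\le2F/u\le C$, independently of $t_1$. Lemma \ref{tso} now proves \eqref{Fu} at time $t_1$.

By Proposition \ref{point}, it follows that $\delta\le C\ell^{1/2}/(T-t)$. Integration gives the last assertion.
\end{proof}

\section{The entropy and the support function}\label{s4}

For the rest of the paper $\alpha=1$ and $2\le k\le n-1$, so that $F=E_k$ and $m=k$. Following \cite{LWZZ}, set
\[
 q=\frac{n-k}{k-1},\qquad Z=\frac{F\Phi}n,\qquad w=FZ^q,\qquad \cE(t)=\int_{M_t}w\,d\mu .
\]
In Gauss coordinates $w\,d\mu=Q\,d\sigma$, where $Q=Z^qE_{n-k}(B)$ is homogeneous of degree zero in $B$. Maclaurin's inequalities give
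\[
 Z=\frac{E_1(B)E_{n-k}(B)}{E_n(B)}\ge E_{n-k}(B)^{-1/q}.
\]
Hence
\begin{equation}\label{Q}
 Q\ge1,\qquad\text{with equality at umbilic points.}
\end{equation}

\subsection{The interior inequality}

The following lemma is \cite[Proposition 3.1]{LWZZ}, applied to $\bn B$. We include a proof, along the lines given there, to keep the paper self-contained.

\begin{lemma}\label{codazzi}
We have $\displaystyle \cG\ge\frac{2|\nabla\Phi|_F^2}\Phi+\frac{|\bn F|^2}F$.
\end{lemma}

\begin{proof}
Let $B$ be diagonal and let $S$ be a fully symmetric three-tensor. Write $S_l=(S_{lij})_{i,j}$ and $v_i=\sum_pS_{ipp}$. For $f(B)=\sigma_k(B^{-1})$ and $b_i=-\partial f/\partial r_i$, it suffices to show that
\begin{equation}\label{cod}
 \sum_l\Big(\ddot f(S_l,S_l)-\frac{\dot f(S_l)^2}f\Big)\ge\frac2\Phi\sum_ib_iv_i^2 .
\end{equation}

Suppose first that $n=k+1$. Then $f=\Phi/\det B$ and $b_i=f(1/r_i-1/\Phi)$. For symmetric $V$,
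\begin{equation}\label{logcvx}
 \ddot f(V,V)-\frac{\dot f(V)^2}f=f\Big(\sum_{i,j}\frac{V_{ij}^2}{r_ir_j}-\frac{(\tr V)^2}{\Phi^2}\Big)\ge0 .
\end{equation}
After discarding the components of $S$ with three distinct indices, \eqref{cod} reduces to
\[
 \frac{S_{iii}^2}{r_i^2}+\sum_{p\ne i}\frac{r_i+2r_p}{r_ir_p^2}S_{ipp}^2\ge\frac{2\Phi-r_i}{r_i\Phi^2}\,v_i^2\qquad\text{for each }i.
\]
This follows from the Cauchy--Schwarz inequality, because $r_p\le\Phi-r_i$ for $p\ne i$ and so
\[
 r_i^2+\sum_{p\ne i}\frac{r_ir_p^2}{r_i+2r_p}\le r_i^2+\frac{r_i(\Phi-r_i)^2}{2\Phi-r_i}=\frac{r_i\Phi^2}{2\Phi-r_i}.
\]

In general, $(n-k)f(B)=\sum_I\sigma_k((B^{-1})_I)$, where $I$ runs over the index sets of size $k+1$. Let $f_I$, $b_i^I$, $\Phi_I$ and $v_i^I$ be the quantities above for the block $I$. The Schur complement formula for $(B^{-1})_I$ shows that, at a diagonal $B$, the $I$th summand has value $f_I$, first derivative $\dot f_I$, and second derivative
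\[
 \ddot f_I(V_I,V_I)+2\sum_{i\in I,\ p\notin I}b_i^I\frac{V_{ip}^2}{r_p}.
\]
Put $V=S_l$ and sum over $l$. In the first term use the case already proved for $l\in I$, and \eqref{logcvx} for $l\notin I$. In the second keep only $l=p$. The result is at least
\[
 \sum_l\frac{\dot f_I(S_l)^2}{f_I}+2\sum_{i\in I}b_i^I\Big(\frac{(v_i^I)^2}{\Phi_I}+\sum_{p\notin I}\frac{S_{ipp}^2}{r_p}\Big)
 \ge\sum_l\frac{\dot f_I(S_l)^2}{f_I}+\frac2\Phi\sum_{i\in I}b_i^Iv_i^2 .
\]
Summing over $I$ and applying Cauchy--Schwarz to the first term gives \eqref{cod}.
\end{proof}

By \eqref{LF}, \eqref{LPhi} and Lemma \ref{codazzi},
\begin{equation}\label{logs}
\begin{aligned}
 \cL\log F&=N+|\nabla\log F|_F^2,\\
 \cL\log\Phi&\le-N+n(k-1)\frac F\Phi-|\nabla\log\Phi|_F^2-\frac{|\bn F|^2}{F\Phi}.
\end{aligned}
\end{equation}

\begin{lemma}\label{Lw}
The entropy density satisfies
\[
 \cL w\le w\Big(HF-q(q+1)|\nabla\log Z|_F^2-q\frac{|\bn F|^2}{F\Phi}\Big).
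\]
\end{lemma}

\begin{proof}
We have $\cL w/w=(q+1)\cL\log F+q\cL\log\Phi-|\nabla\log w|_F^2$. Insert \eqref{logs} and use
\[
 (q+1)|x|^2-q|y|^2-|(q+1)x+qy|^2=-q(q+1)|x+y|^2 .
\]
This gives the stated gradient terms, together with the zero-order term $N+n(n-k)F/\Phi$. Now $N=HF-(n-k)E_{k+1}$, and Newton's inequalities give $E_{k+1}/E_k\ge E_n/E_{n-1}=n/\Phi$. So the zero-order term is at most $HF$.
\end{proof}

\subsection{Almost monotonicity}

Define the dissipation and its tail by
\[
 \cD(t)=\int_{U_t}Q\Big(|\nabla\log Z|_F^2+\frac{|\bn F|^2}{F\Phi}\Big)d\sigma,\qquad
 \varepsilon(t)=\int_t^T\cD(s)\,ds .
\]

\begin{proposition}[Almost monotonicity]\label{mono}
Along \eqref{flow},
\begin{equation}\label{almost}
 \cE'(t)\le C\delta(t)\cE(t)-\frac q2\cD(t).
\end{equation}
Consequently $\cE$ is bounded, $\varepsilon(0)<\infty$, and $\varepsilon(t)\to0$ as $t\to T$.
\end{proposition}

\begin{proof}
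The tensor $\dot F^{ij}$ is a multiple of a Newton tensor, so it is divergence free. Lemma \ref{bdry} gives $\nabla_\mu w\le(q+1)w$. By Lemma \ref{Lw} and $\partial_td\mu=-HF\,d\mu$,
\begin{equation}\label{Eprime}
 \cE'\le(q+1)\int_{\partial M_t}w\dot F^1-\int_{M_t}w\Big(q(q+1)|\nabla\log Z|_F^2+q\frac{|\bn F|^2}{F\Phi}\Big)d\mu .
\end{equation}
On the boundary $-\nabla\rho=\mu$. The divergence theorem for the field $-w\dot F^{ij}\nabla_j\rho$ therefore gives
\[
 \int_{\partial M_t}w\dot F^1=\int_{M_t}w\Big(\tr\dot F-kF\ip X\nu-q\ip{\nabla\rho}{\nabla\log Z}_F-\ip{\nabla\rho}{\nabla\log F}_F\Big)d\mu .
\]
By \eqref{rhoest}, the first two terms in the bracket are at most $CF$, and
\[
 |\ip{\nabla\rho}{\nabla\log Z}_F|\le\tfrac12|\nabla\log Z|_F^2+CF .
\]
For the last term we use $\nabla_i=\kappa_i\bn_i$, $\dot F^i\kappa_i\le F$ and $|\nabla\rho|\le1$. These give
\begin{equation}\label{cross}
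 |\ip{\nabla\rho}{\nabla\log F}_F|\le|\bn F|\le\eta\frac{|\bn F|^2}{F\Phi}+\frac{F\Phi}{4\eta}
 \qquad\text{for every }\eta>0 .
\end{equation}
Choose $\eta=q/(2q+2)$ and recall that $\Phi\le C$. Substitution in \eqref{Eprime} proves \eqref{almost}.

By Proposition \ref{speed}, $\delta$ is integrable on $[0,T)$. Hence $\cE(t)\exp\big(C\int_t^T\delta\big)$ is nonincreasing, and $\cE$ is bounded. Integrating \eqref{almost} gives $\varepsilon(0)<\infty$.
\end{proof}

\subsection{Convergence of the support function}

\begin{lemma}\label{energy}
For $0\le t\le s<T$,
\[
 \int_{U_t}\Phi(\cdot,s)\,d\sigma\le CR(t),\qquad
 \int_t^T\!\!\int_{U_t}F\Phi\,d\sigma\,ds\le CR(t)^2 .
\]
\end{lemma}

\begin{proof}
We have $\Phi=\overline\Delta u+nu$, while $u$ and $|\bn u|$ are at most $R(t)$ at all times $s\ge t$. The first bound follows from the divergence theorem and $|\partial U_t|\le|\Sph^{n-1}|$.

For the second, keep the domain $U_t$ and its conormal $\mu$ fixed. Then
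\[
 \frac d{ds}\,\frac12\int_{U_t}(nu^2-|\bn u|^2)\,d\sigma=-\int_{U_t}F\Phi\,d\sigma+\int_{\partial U_t}F\,\bn_\mu u .
\]
Integrate over $s\in[t,T)$. The integral on the left tends to zero as $s\to T$. By \eqref{future}, the boundary term contributes at most $R(t)\int_{\partial U_t}u(\cdot,t)\le CR(t)^2$.
\end{proof}

\begin{proposition}\label{C0}
As $t\to T$, the bodies $(\Omega_t-p)/R(t)$ converge in Hausdorff distance to the half-ball $\{x\in\cB:\ip x{\xi_0}\ge0\}$. In particular, $u/R\to1$ uniformly on $\Sph^n_+$.
\end{proposition}

\begin{proof}
By \eqref{future}, \eqref{Q} and Lemma \ref{energy},
\begin{align*}
 \int_{U_t}|\bn u(\cdot,t)|\,d\sigma
 &\le\Big(\int_t^T\!\!\int_{U_t}\frac{|\bn F|^2}{F\Phi}\Big)^{1/2}\Big(\int_t^T\!\!\int_{U_t}F\Phi\Big)^{1/2}\\
 &\le C\varepsilon(t)^{1/2}R(t).
\end{align*}
The rescaled bodies lie in the half-ball, and each contains a unit vector. The same is then true of any subsequential limit $\Omega_\infty$.

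By the estimate above, Proposition \ref{mono} and \eqref{Ut}, the support function of $\Omega_\infty$ has zero gradient on the open hemisphere. So it is constant on $\Sph^n_+$. The constant is $1$, because $\Omega_\infty$ contains a point of $\Sph^n_+$. Since $\Omega_\infty\subset\cB$, this forces $\Sph^n_+\subset\Omega_\infty$. Thus $\Omega_\infty$ is the half-ball.
\end{proof}

\section{Curvature estimates at the extinction scale}\label{s5}

\subsection{Upper and lower bounds for the speed}

\begin{lemma}\label{twosided}
We have $c\ell\le R\le C\ell$ and $c\ell^{-k}\le F\le C\ell^{-k}$.
\end{lemma}

\begin{proof}
It suffices to consider $t$ near $T$. Propositions \ref{C0} and \ref{point} give $R\le3r_-\le3\ell$. Then \eqref{Fu} gives the upper bound for $F$.

Next, $F\ge(n/\Phi)^k$ by Maclaurin's inequality, and $|U_t|\ge|U_0|$. Jensen's inequality and Lemma \ref{energy} give $\int_{U_t}F(\cdot,s)\,d\sigma\ge cR(t)^{-k}$ for $s\ge t$. Integrating \eqref{future} over $U_t$, we obtain $CR(t)\ge c(T-t)R(t)^{-k}$. This is the lower bound for $R$.

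For the lower bound on $F$ we adapt an argument of Smoczyk \cite{Sm}, as used in \cite{AM}. Let $t_0<T$ and $y\in\Omega_{t_0}$. For $t\ge t_0$ put
\[
 P=\ip{X-y}\nu+(k+1)(t-t_0)F .
\]
By \eqref{LF} and \eqref{Lv} with $\chi=\ip y\xi$, we have $\cL P=NP$. Also $P\ge0$ at time $t_0$, and $\nabla_\mu P>0$ on the boundary for $t>t_0$. The maximum principle gives $P\ge0$. Taking the supremum over $y$, we find
\[
 (k+1)(t-t_0)F(\xi,t)\ge u(\xi,t_0)-u(\xi,t)\qquad(\xi\in U_t).
\]
Given $t$ near $T$, choose $t_0$ with $R(t_0)=2R(t)$. By Proposition \ref{C0} and \eqref{Ut}, the right side is at least $R(t)/2$. Moreover $t-t_0\le T-t_0\le CR(t)^{k+1}$. Hence $F\ge cR^{-k}$.
\end{proof}

\subsection{Bounds for the principal radii}

\begin{proposition}\label{C2}
We have $c\ell\le r_i\le C\ell$. Moreover, for $t\in[T/2,T)$ and every $j$,
\[
 \|u(\cdot,t)\|_{C^j(U_t)}\le C_j\ell(t),
\]
and $U_t$ converges smoothly to $\Sph^n_+$.
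\end{proposition}

\begin{proof}
We estimate the product $F\Phi$ as in \cite{LWZZ}, with a boundary weight. Let $f=e^{2\rho}F\Phi$. By Lemma \ref{bdry}, $\nabla_\mu\log f<-1$, so a spatial maximum of $f$ is interior. At such a point $\nabla\log\Phi=-\nabla\log F-2\nabla\rho$. Using \eqref{cross} with $\eta=1/4$, we get
\[
 |\nabla\log F|_F^2-|\nabla\log\Phi|_F^2\le-4\ip{\nabla\rho}{\nabla\log F}_F\le\frac{|\bn F|^2}{F\Phi}+4F\Phi .
\]
By \eqref{logs}, \eqref{rhoest} and $\Phi\le C$, it follows that $\partial_t\log f\le CF/\Phi$ at this point. Hence, for almost every $t$,
\[
 \frac d{dt}\max_{M_t}f\le C\delta^2\le C\ell^{-2k}.
\]
Since $dt=-\ell^k\,d\ell$ and $k\ge2$, integration gives $F\Phi\le C\ell^{1-k}$. The lower bound for $F$ now yields $\Phi\le C\ell$. The upper bound for $F$ and $E_k\ge c\,\kappa_{\max}\kappa_{\min}^{k-1}$ then yield $\kappa_{\max}\le C/\ell$.

Rescale the flow on $[t-(T-t),t]$ by the factor $1/\ell(t)$. For $t$ near $T$ the rescaled solution satisfies the hypotheses of Lemma \ref{reg} with uniform constants. This bounds all derivatives of $u/\ell$ on $U_t$.

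By Lemma \ref{gauss}, the second fundamental form of $\partial U_t$ and all its derivatives are $O(\ell)$. Together with \eqref{Ut}, this gives the smooth convergence of $U_t$.
\end{proof}

\section{Convergence to a hemisphere}\label{s6}

\begin{proposition}\label{decay}
There is $\gamma_0>0$ such that
\[
 \|\bn u(\cdot,t)\|_{L^2(U_t)}\le C\ell(t)(T-t)^{\gamma_0}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{C2}, both $a_i$ and $F/\Phi$ are comparable to $\ell^{-k-1}$. The definition of $\cD$, together with \eqref{Q}, therefore gives
\begin{equation}\label{gradL2}
 \int_{U_t}|\bn F|^2d\sigma\le C\ell^{1-k}\cD,\qquad
 \int_{U_t}|\bn\Phi|^2d\sigma\le C\ell^2(T-t)\cD .
\end{equation}
By \eqref{future} and the first of these estimates,
\begin{equation}\label{uL2}
 \|\bn u(\cdot,t)\|_{L^2(U_t)}\le C\varepsilon(t)^{1/2}\Big(\int_t^T\ell(s)^{1-k}ds\Big)^{1/2}\le C\ell(t)\,\varepsilon(t)^{1/2}.
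\end{equation}
It remains to show that $\varepsilon$ decays like a power of $T-t$.

Integrate \eqref{almost} over $[t,T)$. Lemma \ref{twosided} gives $\int_t^T\delta\le C\ell$. By \eqref{Q} and \eqref{Ut}, $\liminf_{s\to T}\cE(s)\ge|\Sph^n_+|\ge|U_t|$. Hence
\begin{equation}\label{tail}
 \frac q2\varepsilon(t)\le\int_{U_t}(Q-1)\,d\sigma+C\ell .
\end{equation}

Let $B^\circ=B-\frac\Phi n\sigma$. The function $Q$ is smooth and homogeneous of degree zero, and it attains its minimum $1$ where $B^\circ=0$. By Proposition \ref{C2}, it follows that $Q-1\le C\ell^{-2}|B^\circ|^2$.

The Codazzi equation gives $\operatorname{div}B^\circ=\frac{n-1}n\bn\Phi$. On $\partial U_t$ the conormal $\mu$ is an eigenvector of $B^\circ$, and
\[
 \bn_\mu u=\ip{X-p}X=\tfrac12|X-p|^2\le C\ell^2 .
\]
Integrating by parts and using \eqref{gradL2} and \eqref{uL2}, we obtain
\begin{align*}
 \int_{U_t}|B^\circ|^2&=\int_{U_t}\ip{B^\circ}{\bn^2u}\\
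 &=-\frac{n-1}n\int_{U_t}\ip{\bn\Phi}{\bn u}+\int_{\partial U_t}B^\circ(\mu,\mu)\,\bn_\mu u\\
 &\le C\ell^2\big((T-t)\cD\,\varepsilon\big)^{1/2}+C\ell^3 .
\end{align*}
Insert this in \eqref{tail} and apply Young's inequality. The result is
\[
 \varepsilon\le C_2(T-t)\cD+C_2\ell .
\]
In the variable $\tau=-\log(T-t)$ it reads
\[
 \frac{d\varepsilon}{d\tau}\le-\frac{\varepsilon}{C_2}+Ce^{-\tau/(k+1)}.
\]
So $\varepsilon$ decays exponentially in $\tau$, and \eqref{uL2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first part is contained in Lemma \ref{convex} and Proposition \ref{point}.

Let $\alpha=1$ and $2\le k\le n-1$. By Proposition \ref{C2}, the domains $U_t$ converge smoothly to $\Sph^n_+$, so interpolation inequalities hold on them with uniform constants. Interpolating between Proposition \ref{decay} and the bounds of Proposition \ref{C2}, with $\gamma=\gamma_0/2$, gives
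\[
 \|\bn u(\cdot,t)\|_{C^j(U_t)}\le C_j\ell(t)(T-t)^\gamma\qquad(j\ge0).
\]
For $t$ near $T$ we have $\xi_0\in U_t$, and $b(t)=u(\xi_0,t)$ is comparable to $\ell(t)$ by Proposition \ref{C0} and Lemma \ref{twosided}. Hence $u/b-1=O((T-t)^\gamma)$ in every $C^j(U_t)$. In particular,
\[
 b'(t)=-F(\xi_0,t)=-b(t)^{-k}\big(1+O((T-t)^\gamma)\big).
\]
Since $b(t)\to0$ as $t\to T$, integration gives $b/\ell=1+O((T-t)^\gamma)$. This proves \eqref{rate}.

Finally, $(M_t-p)/\ell$ is parametrized over $U_t$ by $(\bn u+u\xi)/\ell$. By \eqref{rate}, it converges smoothly to $\Sph^n_+$.
\end{proof}

\end{document}
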